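\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{mproof}{\begin{trivlist}\item[]{\em Proof: }}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\heading}[1]{\medskip\begin{center}#1\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Radical of an Infinite Lexicographic Product:\\[4pt]
a Short Proof}

\vspace{.3in}
ABSTRACT
\end{center}
{\small A self-contained proof is given of Power's description of the
Jacobson radical of an infinite lexicographic product of upper triangular
matrix algebras. The appeal to Donsig's semisimplicity theorem is replaced
by a computation with one matrix unit and a geometric series.}

\vspace{.3in}
\heading{1. Introduction}

To a countable linear ordering $\Omega$ and a function
$\nu:\omega\mapsto n_\omega\in\{2,3,\dots\}$, Power \cite{pow} attached a
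triangular operator algebra $A(\Omega,\nu)$, the lexicographic product of
the upper triangular matrix algebras $T_{n_\omega}$. He showed that its
Jacobson radical comes from the largest well-ordered initial segment of
$\Omega$, and he identified the quotient up to complete isometry. Our aim
is to prove this theorem (Theorem 3 below) using nothing about radicals
beyond their textbook properties.

The difficult point is that $A(\Omega,\nu)$ is semisimple when $\Omega$ has
no first element. This is an effect of completion, since before completion
every strictly upper triangular element lies in the radical. In \cite{pow}
it is deduced from Donsig's characterisation of semisimple triangular limit
algebras by links \cite{don}, which rests on the inductivity of closed
ideals and on the construction of elements that are not quasinilpotent.
(See \cite{mms} for a groupoid approach.) Hudson and Katsoulis
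\cite[Proposition 3.1]{hk} later showed that these semisimple algebras are
in fact primitive. The idea of giving a triangular limit algebra a
faithful, algebraically irreducible action on Hilbert space is found in
their paper and, in much greater generality, in Davidson and Katsoulis
\cite{dk}. For related representations see Orr and Peters \cite{op}. We have
not had the text of \cite{hk} at hand, and we quote its result from
\cite[Section 3]{dhk}.

We follow this idea, and the simplification is that here it needs no
supporting theory. To solve an equation $b\eta=\zeta$ with $b$ in the
algebra, it is enough to be able to reduce the error by a fixed factor, and
a single matrix unit placed in an earlier coordinate does this. Thus we
need no links, no inductivity, no estimates for powers, and no density or
transitivity theorem. The successive approximation is the familiar one from
the open mapping theorem and from Kadison \cite{kad}. The use of an earlier
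coordinate, and the least counterexample argument in Lemma 1, are adapted
from \cite{pow}.

\heading{2. Lexicographic Products}

For a finite set $F\subseteq\Omega$ let
$M_F=\bigotimes_{\omega\in F}M_{n_\omega}$, with matrix units
$e_{i,j}=\bigotimes_{\omega\in F}e_{i_\omega,j_\omega}$. For
$F\subseteq G$, regard $M_F$ as a subalgebra of $M_G$ by tensoring with
identity matrices, and let $B$ be the C*-algebra completion of the union.

Say that $e_{i,j}$ has {\em level} $\omega$ if $\omega$ is the first
coordinate at which $i$ and $j$ differ, and $i_\omega<j_\omega$. Give the
diagonal units the level $\infty$, a symbol placed after all of $\Omega$.
The units of $M_F$ that have a level are the lexicographically upper
triangular ones, and we write $T_F$ for their span. In a larger algebra
$M_G$ each of them becomes a sum of units of the same level. Let
$N_\omega$ be the linear span of all units of level $\omega$, taken over
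all $F$, and put
\[
A_{\rm alg}=\sum_{\omega\in\Omega\cup\{\infty\}}N_\omega=\bigcup_F T_F,
\qquad
A=A(\Omega,\nu)=\overline{A_{\rm alg}},
\qquad
A^0=\overline{\sum_{\omega\in\Omega}N_\omega}.
\]
These are the algebra and the strictly upper triangular ideal of
\cite{pow}. If $\Omega$ is empty then $A=B=\mathbb C$.

Clearly $C^*(A)=B$. Also $A\cap A^*$ is the abelian algebra
$\overline{N_\infty}$. Indeed, the contraction $E_F:B\to M_F$ which applies
the normalised trace to the factors outside $F$ maps $A$ into $T_F$. So for
$a\in A\cap A^*$ the matrices $E_F(a)$ are diagonal, and they converge to
$a$.

Levels multiply according to the rules
\begin{equation}\label{rules}
N_\lambda N_\omega\subseteq N_{\min(\lambda,\omega)},
\qquad\quad
(N_\omega)^{n_\omega}=0\quad(\omega\neq\infty).
\end{equation}
It suffices to check these on the units of a single $M_F$. If $e_{i,j}$ and
$e_{j,k}$ have levels with minimum $\mu\ne\infty$, then $i,j,k$ agree
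before $\mu$, and $i_\mu\le j_\mu\le k_\mu$ with at least one inequality
strict. This gives the first rule, the case $\mu=\infty$ being trivial. The
second holds because a product of $n_\omega$ strictly upper triangular
matrices of size $n_\omega$ is zero.

\heading{3. The Jacobson Radical}

We use the following standard facts about a unital Banach algebra $D$
\cite{bd}. An element $c$ lies in $\rad D$ if and only if $1-bc$ is
invertible for every $b\in D$. Consequently a surjective homomorphism maps
radical into radical. The radical is a closed ideal, and $D/\rad D$ has no
nonzero nilpotent ideals.

\medskip
\noindent{\bf Lemma 1.}\ \ {\it If $\Omega_1$ is a well-ordered initial
segment of $\Omega$, then $N_\omega\subseteq\rad A$ for every
$\omega\in\Omega_1$.}

\begin{mproof}
Let $q:A\to A/\rad A$ be the quotient map, and suppose that $\omega$ is the
least element of $\Omega_1$ with $q(N_\omega)\ne0$. Then $q(N_\lambda)=0$
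for $\lambda<\omega$, so by (\ref{rules}) $q(N_\omega)$ is a nilpotent
ideal of the dense subalgebra $q(A_{\rm alg})$. By continuity of
multiplication its closure is a nonzero nilpotent ideal of $A/\rad A$,
which is impossible.
\end{mproof}

\noindent{\bf Lemma 2.}\ \ {\it If $\Omega$ has no first element, then
$\rad A=0$.}

\begin{mproof}
We may assume that $\Omega$ is not empty. Let
$\xi_\omega=(\delta_1+\delta_2)/\sqrt2$, where $\delta_1,\delta_2$ are the
first two basis vectors of $\mathbb C^{n_\omega}$, and let
$H_F=\bigotimes_{\omega\in F}\mathbb C^{n_\omega}$. For $F\subseteq G$,
regard $H_F$ as a subspace of $H_G$ by tensoring with the unit vectors
$\xi_\omega$, $\omega\in G\setminus F$, and let $H$ be the completion of
the union. An element $x\in M_F$ acts consistently on the spaces $H_G$,
$G\supseteq F$, with norm $\|x\|$. Hence $B$ acts isometrically on $H$.

We claim that for any unit vectors $\eta,\zeta\in H$ there is $a\in A$ with
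\begin{equation}\label{step}
\|a\|\le1,\qquad \|\zeta-a\eta\|\le 3/4 .
\end{equation}
Choose $F$ and unit vectors $\eta',\zeta'\in H_F$ within $1/50$ of
$\eta,\zeta$, and a unitary $x\in M_F$ with $x\eta'=\zeta'$. By hypothesis
some $\omega$ precedes all of $F$. The contraction
$a=e_{1,2}\otimes x\in M_{n_\omega}\otimes M_F$ is a linear combination of
units of level $\omega$, and so belongs to $A$. In
$\mathbb C^{n_\omega}\otimes H_F$ we have
\[
\zeta'-a\eta'=(\xi_\omega-e_{1,2}\xi_\omega)\otimes\zeta'
=\tfrac1{\sqrt2}\,\delta_2\otimes\zeta' .
\]
Thus $\|\zeta-a\eta\|\le 1/\sqrt2+2/50<3/4$, as claimed.

Now let $c\in A$ be nonzero, and choose $\zeta_0\in H$ so that
$\eta=c\zeta_0$ is a unit vector. Rescaling (\ref{step}), choose
successively $a_0,a_1,\dots$ in $A$ such that the errors
$\zeta_{k+1}=\zeta_k-a_k\eta$ satisfy
\[
\|a_k\|\le\|\zeta_k\|,\qquad \|\zeta_{k+1}\|\le\tfrac34\|\zeta_k\| .
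\]
(Take $a_k=0$ if $\zeta_k=0$.) Then $b=\sum_k a_k$ converges in $A$ and
$b\eta=\zeta_0$. So $1-bc$ annihilates the nonzero vector $\zeta_0$ and is
not invertible. Hence $c\notin\rad A$.
\end{mproof}

Write $\Omega=\Omega_1+\Omega_2$, where $\Omega_1$ is the largest
well-ordered initial segment. Either part may be empty. The ordering
$\Omega_2$ has no first element, since such an element could be adjoined to
$\Omega_1$. Put $A_k=A(\Omega_k,\nu|\Omega_k)$ for $k=1,2$. Then
$B=C^*(A_1)\otimes C^*(A_2)$, and the tensor products below are closed
linear spans in this C*-algebra.

\medskip
\noindent{\bf Theorem 3} (Power){\bf .}\ \ {\it With this notation,
\[
\rad A(\Omega,\nu)=A_1^0\otimes C^*(A_2),
\]
and there is a completely isometric algebra isomorphism from
$A(\Omega,\nu)/\rad A(\Omega,\nu)$ onto $(A_1\cap A_1^*)\otimes A_2$.}

\begin{mproof}
Put $J=A_1^0\otimes C^*(A_2)$ and $Q=(A_1\cap A_1^*)\otimes A_2$. Factor
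each matrix unit as $e'\otimes e''$ according to
$\Omega=\Omega_1+\Omega_2$. It has a level in $\Omega_1$ exactly when $e'$
is strictly upper triangular. It has a level in $\Omega_2\cup\{\infty\}$
exactly when $e'$ is diagonal and $e''$ is upper triangular. Thus
\[
J=\overline{\sum_{\omega\in\Omega_1}N_\omega},\qquad
Q=\overline{\sum_{\omega\in\Omega_2\cup\{\infty\}}N_\omega}.
\]
By (\ref{rules}), $J$ is an ideal and $Q$ is a subalgebra of $A$. By
Lemma 1, $J\subseteq\rad A$.

For $x\in M_F$ let $P(x)=\sum_p pxp$, where $p$ runs over the diagonal
matrix units of $M_{F\cap\Omega_1}$. These maps are consistent and
completely contractive, so they extend to a complete contraction $P$ on
$B$, which fixes $Q$ and annihilates $J$. Since $Q+J$ is dense in $A$, it
follows that $A=Q\oplus J$ and that $P|A$ is a homomorphism onto $Q$ with
kernel $J$. The induced isomorphism $A/J\to Q$ is completely contractive.
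So is its inverse, which is the restriction to $Q$ of the quotient map.
Hence this isomorphism is a complete isometry.

Finally, writing $A_1\cap A_1^*=C(X)$, we may view the elements of $Q$ as
$A_2$-valued functions on $X$. For each $t\in X$ the map $a\mapsto P(a)(t)$
is a homomorphism of $A$ onto $A_2$, and $\rad A_2=0$ by Lemma 2. So if
$a\in\rad A$ then $P(a)(t)=0$ for every $t$, which means that $a\in J$.
\end{mproof}

\heading{4. Further Remarks}

The criterion announced in the introduction of \cite{pow} follows at once:
$A$ is the direct sum of an abelian subalgebra and its radical if and only
if $\Omega$ is well-ordered. For if $\Omega_2$ is empty then $Q$ is abelian
and $A=Q\oplus\rad A$. Otherwise $A/\rad A\cong Q$ contains a copy of some
$T_{n_\omega}$ and is not abelian.

The countability of $\Omega$ was never used. The iteration in Lemma 2 shows
that $A\eta=H$ for every unit vector $\eta$, so it also recovers the
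primitivity theorem of Hudson and Katsoulis.

Lastly, each $T_{n_\omega}$ may be replaced by a digraph subalgebra
$A(G_\omega)\subseteq T_{n_\omega}$ which generates $M_{n_\omega}$ as a
C*-algebra. One keeps only those units of level $\omega$ whose $\omega$th
factor lies in $A(G_\omega)$. In Lemma 2 one replaces $e_{1,2}$ by any
off-diagonal unit $e_{r,s}$ of $A(G_\omega)$, and $\xi_\omega$ by
$(\delta_r+\delta_s)/\sqrt2$. The proofs are otherwise unchanged.

\end{document}
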